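\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs,tikz-cd}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\MOD}{\mathsf{Mod}}
\newcommand{\cCo}{\mathcal{C}\!o}
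\newcommand{\cTr}{\mathcal{T}\!r}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\adm}{\mathrm{adm}}
\newcommand{\vot}{\mathbin{\vec{\otimes}}}
\renewcommand{\d}{\partial}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Br}{Bar}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\id}{id}

\title[Koszul duality without boundedness hypotheses]
{Koszul duality for the link surgery algebra without boundedness hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Heegaard Floer link surgery formula is encoded by modules over tensor
powers of an algebra $\cK$. Zemke constructed a Koszul dual $\cK^!$ and proved
an equivalence of module categories for one tensor factor, assuming that the
higher actions are bounded and that all composites of actions respect a
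$U$-adic filtration up to a uniform error. We prove Koszul duality without
these assumptions, for any number of factors, and for discrete, filtered,
$U$-adic and chiral modules. We also show that $\cK^!$ can be replaced by a
quotient of dimension $28$, and by no smaller graded quotient.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Manolescu and Ozsv\'ath \cite{MO}, building on work of Ozsv\'ath and Szab\'o
for knots \cite{OS}, compute the Heegaard Floer homology of an integral surgery
on a link in $S^3$ from a complex attached to the link. Zemke
\cite{ZemBordered,ZemExact} recast this complex as a module over an algebra, in
the style of bordered Floer homology \cite{LOT}, and obtained invariants of
3-manifolds with torus boundary.

The algebra is infinite dimensional, so it takes infinitely many formulas just
to write down an $A_\infty$-module. To deal with this, Zemke \cite{ZemKoszul}
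introduced a Koszul dual algebra and proved that certain module categories over
the two algebras are equivalent. Chen, Zemke and Zhou \cite{CZZ} have since
applied the dual algebra to 2-component L-space links.

Zemke's equivalence is restricted in three ways. It dualizes only one boundary
component. It requires a strong boundedness condition on higher actions.
Finally, it requires a $\Z$-filtration which all composites of structure maps
preserve up to one constant, and it does not cover the chiral topology in which
the theory was first formulated. In this paper we remove all three
restrictions. Our main tool is a finite dimensional model of the dual algebra.

\subsection{Surgery modules}

Let $\bF=\Z/2$. The \emph{surgery algebra} has two orthogonal idempotents
$i_0,i_1$, and is the direct sum
\[
\cK=R_0\oplus R_1\oplus R_1\sigma\oplus R_1\tau,\qquad
R_0=i_0\cK i_0=\bF[W,Z],\quad R_1=i_1\cK i_1=\bF[U,T,T^{-1}].
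\]
Here $\sigma,\tau\in i_1\cK i_0$ satisfy
\[
\sigma W=UT^{-1}\sigma,\quad \sigma Z=T\sigma,\quad
\tau W=T^{-1}\tau,\quad \tau Z=UT\tau.
\]
In $R_0$ we write $U=WZ$. Fix $n\ge1$. The algebra for $n$ boundary components
is $\cL=\cK^{\otimes n}$, and we write $\bE$ for its ring of idempotents.

We consider four settings, which are defined in Section~\ref{sec:settings}:
\begin{enumerate}
\item[(d)] vector spaces with no topology;
\item[(f)] filtered vector spaces, with the $U$-adic filtration on $\cK$;
\item[(u)] linear topological spaces, with the $U$-adic topology on $\cK$;
\item[(c)] linear topological spaces, with the chiral topology on $\cK$.
\end{enumerate}
Let $\cB$ be an associative algebra in the chosen setting, for example
$\cK^{\otimes m}$. We write ${}_{\cL}\MOD^{\cB}$ for the category of \emph{all}
strictly unital type-$DA$ bimodules. Each structure map and each component of a
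morphism is required to be continuous (weakly filtered, in setting (f)), and
nothing else is assumed. The case $\cB=\bF$ gives type-$A$ modules.

\subsection{Koszul duality}

Zemke's algebra $\cK^!$ is generated over the idempotents by letters
\[
w,z\in i_0\cK^!i_0,\qquad \varphi_+,\varphi_-\in i_1\cK^!i_1,\qquad
s,t\in i_0\cK^!i_1,
\]
and a central letter $\theta$, subject to
\[
w^2=z^2=\varphi_\pm^2=\theta^2=0,\quad zs=s\varphi_+,\quad wt=t\varphi_-,\quad
ws=zt=s\varphi_-=t\varphi_+=0.
\]
Its differential satisfies $\mu_1(\theta)=wz+zw$ and vanishes on the other
letters. Its curvature is the central element
$\mu_0=\varphi_+\varphi_-+\varphi_-\varphi_+$. A basis of \emph{monomials}
consists of the alternating words in $w,z$, the alternating words in
$\varphi_\pm$, the elements $s,zs,t,wt$, and the products of all these with
$\theta$. The \emph{length} $|b|$ of a monomial is its number of letters.

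Zemke constructs mutually inverse rank one bimodules ${}^{\cK^!}[\cCo]^{\cK}$
and ${}_{\cK}[\cTr]_{\cK^!}$, and deduces an equivalence
\begin{equation}\label{eq:zemke}
{}_{\cK}\MOD_{(U),\frb}\simeq{}^{\cK^!}\MOD_{(U),\frb},
\end{equation}
as well as a version for bimodules \cite[Theorems~1.3 and~1.4]{ZemKoszul}. The
subscript $(U)$ restricts to \emph{regularly $U$-adic} modules, and $\frb$
restricts to \emph{bonsai} type-$A$ modules and \emph{cobonsai} type-$D$
modules. We recall these conditions in Section~\ref{sec:regular}.

\subsection{A finite dimensional dual algebra}

Let $\cK^\flat$ be the quotient of $\cK^!$ by the span of all monomials of
length at least $4$, together with
\[
wz\theta,\qquad zw\theta,\qquad \varphi_-\varphi_+\varphi_-,\qquad
\varphi_-\varphi_+\theta .
\]
For reasons of length, this span is an ideal preserved by $\mu_1$. Thus
$\cK^\flat$ is a curved $dg$-algebra of dimension $28$, with the following
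basis:
\[
\begin{array}{ll}
i_0\cK^\flat i_0:&1,\ w,\ z,\ wz,\ zw,\ wzw,\ zwz,\ \theta,\ w\theta,\ z\theta;\\
i_0\cK^\flat i_1:&s,\ zs,\ s\theta,\ zs\theta,\ t,\ wt,\ t\theta,\ wt\theta;\\
i_1\cK^\flat i_1:&1,\ \varphi_+,\ \varphi_-,\ \varphi_+\varphi_-,\
\varphi_-\varphi_+,\ \varphi_+\varphi_-\varphi_+,\ \theta,\ \varphi_+\theta,\
\varphi_-\theta,\ \varphi_+\varphi_-\theta.
\end{array}
\]
Put $\cL^!=(\cK^!)^{\otimes n}$ and $\cL^\flat=(\cK^\flat)^{\otimes n}$, with
curvature the sum of the curvatures of the factors. Throughout, $\cD$ denotes
either of these algebras, and $g$ denotes a monomial of length one in $\cD$.
Let $X_g\in\cL$ be obtained from $g$ by the substitution
\[
(w,z,\theta,s,t,\varphi_+,\varphi_-)\longmapsto(W,Z,U,\sigma,\tau,T,T^{-1}).
\]
The \emph{cotrace} ${}^{\cD}[\cCo]^{\cL}$ is the $DD$-bimodule on $\bE$ with
structure map $\sum_g g\otimes X_g$.

\begin{thm}\label{thm:bimodules}
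For every $n\ge 1$, and for $\cD=\cL^!$ or $\cL^\flat$, there is a strictly
unital bimodule ${}_{\cL}[\cTr]_{\cD}$ with underlying space $\bE$ such that
\[
{}_{\cL}[\cTr]_{\cD}\boxtimes{}^{\cD}[\cCo]^{\cL}={}_{\cL}\bI^{\cL}
\quad\text{and}\quad
{}^{\cD}[\cCo]^{\cL}\boxtimes{}_{\cL}[\cTr]_{\cD}={}^{\cD}\bI_{\cD}.
\]
\end{thm}

\subsection{Equivalence of categories}

Write ${}^{\cD}\MOD^{\cB}$ for the category of all type-$DD$ bimodules in the
chosen setting. We write the structure map of such a bimodule $N$ as
$\sum_b b\otimes f_b$. The operator $f_g$ plays the role of the action of
$X_g$, so in the presence of a topology it cannot be arbitrary. We call $N$
\emph{admissible} if each of the operators
$f_w,f_z,f_\theta,f_{\varphi_+},f_{\varphi_-}$, in each tensor factor, extends
up to homotopy to a continuous action of the one-variable ring $\bF[X_g]$. See
Definition~\ref{def:admissible}. This condition does not involve the $f_b$ with
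$|b|\ge2$, and it is vacuous in setting (d). Our main result is the following.

\begin{thm}\label{thm:main}
For every $n\ge1$ and every $\cB$, in each of the settings \textup{(d)},
\textup{(f)}, \textup{(u)} and \textup{(c)}, there are equivalences
\[
{}_{\cL}\MOD^{\cB}\xrightarrow{\ F\ }{}^{\cL^\flat}\MOD^{\cB}_{\adm}
\xleftarrow{\ \pi\ }{}^{\cL^!}\MOD^{\cB}_{\adm}.
\]
Here $F=[\cCo]\boxtimes-$, and $\pi$ is induced by the quotient map. A
bimodule in ${}^{\cL^\flat}\MOD^{\cB}$ is homotopy equivalent to some $F(M)$
if and only if it is admissible. An inverse of $F$ is given by an explicit
$dg$-functor $G$, whose values have no higher actions.
\end{thm}

In the framework of \cite{ZemKoszul}, the conclusion is that the boundedness
conditions in Equation~\eqref{eq:zemke} can be erased.

\begin{thm}\label{thm:regular}
Let $n\ge1$ and $\cB=\cK^{\otimes m}$ with $m\ge0$. Every functor in the
following square, whose vertical arrows are inclusions, is an equivalence:
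\[
\begin{tikzcd}
{}^{\cL^!}\MOD^{\cB}_{(U),\frb}\ar[r,"G\pi"]\ar[d]&
{}_{\cL}\MOD^{\cB}_{(U),\frb}\ar[d]\\
{}^{\cL^!}\MOD^{\cB}_{(U)}\ar[r,"G\pi"]&{}_{\cL}\MOD^{\cB}_{(U)}.
\end{tikzcd}
\]
\end{thm}

Zemke also anticipates a second duality, with the roles of type-$A$ and
type-$D$ exchanged, once a suitable class of $A_\infty$-modules over the curved
algebra has been identified \cite[Remark~1.5]{ZemKoszul}. We define such a
class, the \emph{convergent} modules, in Section~\ref{sec:opposite}.

\begin{thm}\label{thm:opposite}
For discrete modules, and also for regularly $U$-adic modules, the functor
$-\boxtimes{}^{\cL^!}[\cCo]^{\cL}$ is an equivalence from convergent right
$A_\infty$-modules over $\cL^!$ to right type-$D$ modules over $\cL$.
\end{thm}

We do not prove Theorem~\ref{thm:opposite} in settings (u) and (c). For
$n>1$ we always topologize $\cL$ as a single algebra, and do not treat the
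``split'' continuity conditions of \cite{ZemBordered}.

\subsection{Computational applications}

By Theorem~\ref{thm:main}, any $A_\infty$-module or $DA$-bimodule over $\cK$ is
determined up to homotopy equivalence by $28$ operators. They are obtained by
evaluating the actions with at most three algebra inputs on generators of
$\cK$. Conversely, every admissible solution of the $28$ structure equations
comes from a module, up to homotopy equivalence, so there are no further
obstructions to check. Morphisms and homotopies have the same finite
description. In Proposition~\ref{prop:minimal} we show that no smaller graded
quotient of $\cK^!$ has these properties.

\subsection{Relation to earlier work}

The algebra $\cK^!$ and the cotrace are due to Zemke. The functor $G$ is a
finite version of tensoring with his bimodule $\mathscr{L}$, and the
cancellations in Section~\ref{sec:dual} are close to the ones he uses. The bar
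and cobar constructions we use are standard; see Positselski
\cite[Sections~6 and~9]{Pos}. In setting (d), that theory, combined with
Zemke's computation, gives a duality with comodules or contramodules over the
coalgebra dual to $\cK^!$. The discrete case of Theorem~\ref{thm:opposite}
follows Positselski's treatment of cofibrant algebras. Bellamy, Castellan and
Goodbody \cite{BCG} prove a related unbounded duality, using injective modules
over the dual algebra. These results do not address the topologies on $\cL$,
or type-$D$ modules over the uncompleted algebra $\cL^!$. For the latter, we
differentiate the structure equation, a device familiar from matrix
factorizations. Our truncation in idempotent $1$ is modeled on Kontsevich's
resolution of an isomorphism; see \cite[Section~3.7]{Drinfeld}.

\section{Algebraic background}

\subsection{Complexes and equivalences}

As in \cite{ZemKoszul}, modules and their morphism complexes are ungraded. We
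reserve the term \emph{chain complex} for $\Z$-graded complexes. A $dg$-functor
is \emph{quasi-fully faithful} if it induces quasi-isomorphisms of morphism
complexes. It is an \emph{equivalence} if, in addition, each object of the
target is homotopy equivalent to an object in the image. Such a functor has an
$A_\infty$-inverse \cite[Theorem~2.9]{Seidel}.

We use the Eilenberg--Moore comparison theorem \cite[Theorem~5.5.11]{Weibel},
applied to $1$-periodic complexes, in the following form.

\begin{lem}\label{lem:comparison}
Let $\phi\colon\prod_{j\ge0}Y^j\to\prod_{j\ge0}Y'^j$ be a map of complexes.
Suppose that $\phi$ and the differentials are given by components which do not
decrease $j$. If $\phi$ induces an isomorphism on the $E_1$ or $E_2$ page, then
it is a quasi-isomorphism.
\end{lem}

\begin{lem}\label{lem:cancel}
Let $(Y\oplus Y',d)$ be a chain complex in an additive category. If the
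component $\alpha\colon Y\to Y'$ of $d$ is invertible, then the complex is
contractible.
\end{lem}
\begin{proof}
Extend $\alpha^{-1}$ by zero on $Y$ to a map $h$. The component $Y\to Y'$ of
the equation $d^2=0$ shows that $dh+hd=\id$.
\end{proof}

In this situation we say that $Y$ \emph{cancels} $Y'$. We also use that a map
of termwise split short exact sequences of complexes which is a homotopy
equivalence on two terms is one on the third.

We write $\Kos(u_1,\dots,u_r;Y)$ for the Koszul chain complex of commuting
endomorphisms $u_i$ of $Y$. If the $u_i$ belong to a commutative ring acting on
$Y$, then transforming them by an invertible matrix over that ring changes the
complex by an isomorphism which is the identity in degree $0$.

\subsection{The four settings}\label{sec:settings}

Each setting is an additive monoidal category $(\sV,\otimes)$.

In setting (d), $\sV$ is the category of vector spaces.

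In setting (f), an object is a vector space with a decreasing Hausdorff
filtration $Y_{\ge i}$ such that $Y_{\ge i}=Y$ for $i\ll0$. A morphism is a
\emph{weakly filtered} map of completions, that is, a map which lowers the
filtration by at most a constant. Filtrations add under $\otimes$, and
$\cK_{\ge i}=(U^i)$.

In settings (u) and (c), objects are linear topological spaces, and morphisms
are continuous linear maps of completions. We use two tensor products
\cite{Beilinson,ZemExact}. A subspace of $Y\otimes^!Y'$ is open if it contains
$O\otimes Y'+Y\otimes O'$ for some open subspaces $O$ and $O'$. A subspace of
$Y\vot Y'$ is open if it contains $O\otimes Y'$ for some open $O$ and, for each
$y\in Y$, contains $y\otimes O'_y$ for some open $O'_y$. From the definitions,
\begin{equation}\label{eq:tensor-agree}
Y\vot Y'=Y\otimes^!Y'\quad
\begin{array}{l}\text{if the open subspaces of $Y$ have finite codimension,}\\
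\text{or if $Y'$ is discrete.}\end{array}
\end{equation}
In setting (u), $\otimes$ is $\otimes^!$ and the ideals $(U^k)$ are a basis of
open subspaces of $\cK$. In setting (c), $\otimes$ is $\vot$, and the $k$-th
basic open subspace of $\cK$ is spanned by
\[
\begin{array}{llll}
W^iZ^j,&\max(i,j)\ge k;\qquad&U^iT^j\sigma,&\max(i,i+j)\ge k;\\
U^iT^j,&i\ge k;&U^iT^j\tau,&\max(i,i-j)\ge k.
\end{array}
\]

We let $\odot$ denote $\otimes^!$ in setting (c), and $\otimes$ in the other
settings. It is symmetric. We put $\cL=\cK\odot\cdots\odot\cK$, which is an
algebra in $(\sV,\otimes)$. In setting (c) this holds because the basic open
subspaces are right ideals and left multiplication by any element is
continuous. We regard $\cD$ as discrete, which in setting (f) means that it
lies in filtration level $0$. (The filtration on $\cK^!$ in \cite{ZemKoszul}
is bounded, so it defines the same object of $\sV$.) Tensor products and linear
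maps are taken over the relevant idempotent rings.

\subsection{Type-$A$ and type-$D$ modules}

Let $\cB$ be an algebra in $\sV$ over a finite idempotent ring. To suppress it
from the notation, let $\sM$ be the category of spaces in $\sV$ with a right
action of that ring, in which a morphism $Y\to Y'$ is a map
$Y\to Y'\otimes\cB$. Composition multiplies the outputs in $\cB$. Let $\sH$ be
the homotopy category of pairs $(Y,\d)$ in $\sM$ with $\d^2=0$. The category
$\sV$ acts on $\sM$ and on $\sH$ by $(V,Y)\mapsto V\otimes Y$. From now on we
refer to $DA$ and $DD$-bimodules as type-$A$ and type-$D$ modules.

A \emph{type-$A$ module} is thus an $\bE$-module $M$ in $\sM$, with morphisms
$m_{j+1}\colon\cL^{\otimes j}\otimes M\to M$ which satisfy the strictly unital
$A_\infty$-relations. It is \emph{strict} if $m_{j+1}=0$ for $j\ge2$. With
$\overline{\cL}=\cL/\bE$, the complex of strictly unital morphisms is
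\[
\Mor(M,N)=\prod_{j\ge0}\Hom_{\sM}(\overline{\cL}^{\otimes j}\otimes M,N).
\]

A \emph{type-$D$ module} over $\cD$ is an $\bE$-module $N$ in $\sM$ with a
morphism $\delta\colon N\to\cD\otimes N$ satisfying \eqref{eq:structure} below.
Morphisms of type-$D$ modules are maps $N\to\cD\otimes N'$. We write these as
sums $\phi=\sum_b b\otimes\phi_b$ over monomials, where
$\phi_b\colon eN\to e'N'$ if $b\in e\cD e'$. Here and below, $e$ and $e'$ are
primitive idempotents. Our conventions are
\[
\psi\circ\phi=\sum bb'\otimes\psi_{b'}\phi_b,\qquad
\d\phi=\mu_1(\phi)+\delta\circ\phi+\phi\circ\delta,
\]
and the structure equation for $\delta=\sum b\otimes f_b$ is
\begin{equation}\label{eq:structure}
\mu_1(\delta)+\delta\circ\delta=\mu_0\otimes\id .
\end{equation}
We call $N$ \emph{linear} if $f_b=0$ for $|b|\ge2$.

\begin{lem}\label{lem:presentation}
The coefficients of the monomials of $\cD$ in the equation
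\begin{equation}\label{eq:cotrace}
\sum_g\mu_1(g)\otimes X_g+\sum_{g,g'}gg'\otimes X_{g'}X_g=\sum_e\mu_0e\otimes e
\end{equation}
are a complete set of relations for the generators $X_g$ of $\cL$.
\end{lem}
\begin{proof}
For $n=1$ they say that $U$ is central, $WZ=ZW=U$, $TT^{-1}=T^{-1}T=1$,
$\sigma Z=T\sigma$ and $\tau W=T^{-1}\tau$. As observed in \cite{ZemKoszul},
the other two relations follow, since $T\sigma W=\sigma ZW=U\sigma$ and
$T^{-1}\tau Z=\tau WZ=U\tau$. For $n>1$, the additional coefficients say that
generators from different factors commute.
\end{proof}

The parts of \eqref{eq:structure} of lengths $0$, $1$ and $2$ now have the
following meaning. The map $\d=\sum_ef_e$ makes $N$ an object of $\sH$. Each
$f_g$ commutes with $\d$. Finally, $X_g\mapsto f_g$ defines an action of the
abstract algebra $\cL$ on $N$ in $\sH$.

\subsection{Admissible modules}

Call a polynomial ring $\bF[x]\in\sV$ \emph{standard} if it is discrete or
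$x$-adic. An endomorphism $f$ of $Y\in\sH$ is \emph{$\bF[x]$-admissible} if
there is a morphism $\epsilon\colon\bF[x]\otimes Y\to Y$ in $\sH$ such that
\begin{equation}\label{eq:admissible}
\epsilon\iota=\id,\qquad f\epsilon=\epsilon(x\otimes\id)=\epsilon(\id\otimes f).
\end{equation}
Here $\iota(y)=1\otimes y$. If $g\in e\cD e$, then the subalgebra
$\bF[X_g]\subset e\cL e$ is standard.

\begin{define}\label{def:admissible}
A type-$D$ module $N$ is \emph{admissible} if, for each $e$ and each
$g\in e\cD e$ of length one, the endomorphism $f_g$ of $eN$ is
$\bF[X_g]$-admissible.
\end{define}

Admissibility is invariant under homotopy equivalence, since the length zero
part of a homotopy equivalence is an isomorphism in $\sH$ which intertwines the
$f_g$. It holds whenever the formula $X_g^k\otimes y\mapsto f_g^k(y)$ defines a
morphism in $\sM$. In setting (d) this is automatic. In setting (c) it means
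that the powers of $f_w$, $f_z$ and $f_\theta$ tend uniformly to zero. In
setting (u) it means that the powers of $f_\theta$ tend uniformly to zero and
that the powers of each of $f_w,f_z,f_{\varphi_\pm}$ are equicontinuous.

\section{The finite dual algebra}\label{sec:dual}

In this section we show that $\cL^\flat$ gives a finite bimodule resolution of
$\cL$ which splits in each setting. We then prove Theorem~\ref{thm:bimodules}.

\subsection{The functor $G$}

Let $C$ be the span of the functionals $[b]$ dual to the monomials of $\cD$. We
grade it by length, and put $[b]\in e'Ce$ if $b\in e\cD e'$. A superscript $!$
or $\flat$ on $C$, and on the objects built from it, indicates the choice of
$\cD$. For a type-$D$ module $N$ over $\cL^\flat$, let
$G(N)=\cL\otimes C^\flat\otimes N$, with differential
\begin{equation}\label{eq:G}
\begin{split}
m_1(a\otimes\xi\otimes y)={}&\sum_g aX_g\otimes\xi(-\,g)\otimes y
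+a\otimes\xi\mu_1\otimes y\\
&+\sum_b a\otimes\xi(b\,-)\otimes f_b(y).
\end{split}
\end{equation}
By \eqref{eq:cotrace}, the terms of $m_1^2$ which involve no $f_b$ add up to
$a\otimes\xi(-\,\mu_0)\otimes y$. By \eqref{eq:structure}, the others add up to
$a\otimes\xi(\mu_0\,-)\otimes y$. Since $\mu_0$ is central, $m_1^2=0$. Left
multiplication makes $G(N)$ a strict type-$A$ module. The formula
\[
G(\phi)(a\otimes\xi\otimes y)=\sum_b a\otimes\xi(b\,-)\otimes\phi_b(y)
\]
makes $G$ a $dg$-functor.

The part of \eqref{eq:G} which lowers length by exactly one makes the objects
$\cL\otimes C^\flat_j\otimes N$ into a finite chain complex $P(N)$ in the
additive category $\sH$. The same formula, with $N=\cL$ and $f_g=X_g$, defines
chain complexes of free bimodules
\[
P^\flat=\cL\otimes C^\flat\otimes\cL\ \subset\ P^!=\cL\otimes C^!\otimes\cL.
\]
Both map to $\cL$ by multiplication in degree $0$. The main computation of the
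paper is the following.

\begin{prop}\label{prop:key}
If $N$ is admissible, then the map $\iota\colon N\to P(N)$, given on $eN$ by
$y\mapsto e\otimes[e]\otimes y$, is a homotopy equivalence of chain complexes
in $\sH$.
\end{prop}

We prove this by reducing to polynomial rings.

\subsection{Polynomial rings}

\begin{lem}\label{lem:polynomial}
Let $A=\bF[x_1]\odot\cdots\odot\bF[x_r]$ be a product of standard rings. Let
$f_1,\dots,f_r$ be commuting endomorphisms of $Y\in\sH$ such that $f_k$ is
$\bF[x_k]$-admissible. Then
\[
\iota\colon Y\to\Kos(x_1+f_1,\dots,x_r+f_r;A\otimes Y)
\]
is a homotopy equivalence of chain complexes in $\sH$.
\end{lem}
\begin{proof}
First let $r=1$. The map $\Delta(x^k)=\sum_{i+j=k-1}x^i\otimes x^j$ is a
morphism $\bF[x]\to\bF[x]\otimes\bF[x]$, by \eqref{eq:tensor-agree} in setting
(c). For $u\in\bF[x]$ we have
\[
\Delta(xu)=u\otimes1+(1\otimes x)\Delta(u),\qquad
(x\otimes1+1\otimes x)\Delta(u)=u\otimes1+1\otimes u.
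\]
Put $q=(\id\otimes\epsilon)(\Delta\otimes\id)$. These identities and
\eqref{eq:admissible} give
\[
q(x+f)=\id,\qquad(x+f)q=\id+\iota\epsilon,\qquad\epsilon(x+f)=0,\qquad
\epsilon\iota=\id,
\]
which proves the claim.

In general, order the variables so that the adic ones come first. By
\eqref{eq:tensor-agree}, $A=\bF[x_1]\otimes A'$, where $A'$ is the
$\odot$-product of the remaining rings. The Koszul complex is then the cone of
$x_1+f_1$ on $\bF[x_1]\otimes Y'$, where $Y'$ is the Koszul complex for $A'$.
By induction $\iota\colon Y\to Y'$ is a homotopy equivalence, and it commutes
with $f_1$. This reduces us to $r=1$.
\end{proof}

\subsection{One tensor factor}

Let $n=1$. For $R=R_0$ or $R_1$, let $\sV[R]$ be the category with the same
objects as $\sV$ and morphism spaces $\Hom_{\sV}(V,V')\otimes_{\bF}R$. We mark
the elements of this copy of $R$ with primes. In the formula for the
differential of $P(N)$, set $f_s=f_t=0$ and replace the other $f_g$ by $X_g'$.
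We obtain a chain complex $P_0\oplus P_\sigma\oplus P_\tau$ in $\sV[R_0]$ and a
chain complex $P_1$ in $\sV[R_1]$, where
\begin{gather*}
P_0=R_0\otimes i_0C^\flat i_0,\qquad P_1=R_1\otimes i_1C^\flat i_1,\\
P_\sigma=\big(R_1\sigma\otimes i_0C^\flat i_0\big)\oplus
\big(R_1\otimes\langle[s],[zs],[s\theta],[zs\theta]\rangle\big),
\end{gather*}
and $P_\tau$ is analogous. Below, $S$ is a separate variable which stands for
$T^{-1}$, and $S'=(T')^{-1}$. Each one-variable ring has the topology or
filtration which it inherits from $\cK$.

\begin{lem}\label{lem:one-factor}
There are homotopy equivalences
\begin{gather*}
\Kos\big(W+W',Z+Z',U+U';\bF[W]\odot\bF[Z]\odot\bF[U]\big)\to P_0,\\
\Kos\big(T+T',S+S',U+U';\bF[T]\odot\bF[S]\odot\bF[U]\big)\to P_1,
\end{gather*}
which send $1$ to $1\otimes[1]$. The complex $P_\sigma$ is homotopy equivalent
to the cone of the map
\[
\Kos\big(T+Z',U+U';\bF[T]\odot\bF[U]\big)\to
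\Kos\big(Z+Z',U+U';\bF[Z]\odot\bF[U]\big)
\]
induced by $T\mapsto Z$. The same holds for $P_\tau$, with $S$ and $W$ in place
of $T$ and $Z$.
\end{lem}
\begin{proof}
On $i_0C^\flat i_0$, the differential is given by
\begin{gather*}
d[w]=(W+W')[1],\qquad d[\theta]=(U+U')[1],\qquad
d[wz]=Z[w]+W'[z]+[\theta],\\
d[w\theta]=(W+W')[\theta]+(U+U')[w],\qquad
d[wzw]=W[wz]+W'[zw]+[w\theta],
\end{gather*}
and by the formulas obtained by exchanging $(w,W)$ with $(z,Z)$. Unprimed
variables act by right multiplication.

We begin with $P_0$. The elements $[1],[w],[z],[wz]+[zw]$ span a subcomplex
$\Kos(W+W',Z+Z';R_0)$. In the quotient, $[wz],[wzw],[zwz]$ cancel
$[\theta],[w\theta],[z\theta]$. Put $A=\bF[W]\odot\bF[Z]\odot\bF[U]$. We claim
that
\[
0\to A\xrightarrow{U+WZ}A\xrightarrow{\ \rho\ }R_0\to0
\]
splits in $\sV$. A section is $\varsigma(W^iZ^j)=U^kW^{i-k}Z^{j-k}$ with
$k=\min(i,j)$, and the associated retraction is
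$u\mapsto(u+\varsigma\rho u)/(U+WZ)$. All of these maps are $\bF[U]$-linear, so
they are morphisms in settings (f) and (u). They are homogeneous when
$\deg W=\deg Z=1$ and $\deg U=2$, so they are continuous in setting (c). Hence
$\rho$ induces a homotopy equivalence from $\Kos(W+W',Z+Z',U+WZ;A)$ to our
subcomplex. The first claim now follows from
\[
U+WZ=(U+U')+Z(W+W')+W'(Z+Z').
\]

In $P_1$, the elements $[1],[\varphi_+],[\theta],[\varphi_+\theta]$ span a
subcomplex $\Kos(T+T',U+U';R_1)$. In the quotient, the elements $[\varphi_+b]$
cancel the elements $[b]$, for
$b=\varphi_-,\varphi_-\varphi_+,\varphi_-\theta$. Indeed, the relevant
component of $d$ is $[\varphi_+b]\mapsto T'[b]$. With
$A=\bF[T]\odot\bF[S]\odot\bF[U]$, the sequence
\[
0\to A\xrightarrow{1+TS}A\to R_1\to0
\]
splits $\bF[U]$-linearly, and hence in $\sV$. Since
$1+TS=S(T+T')+T'(S+S')$ and $T'$ is a unit, the second claim follows as before.

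In $P_\sigma$, the elements $[1],[z],[\theta],[z\theta]$ and
$[s],[zs],[s\theta],[zs\theta]$ span the subcomplex
\begin{equation}\label{eq:sigma-cone}
\Cone\big(\Kos(T+Z',U+U';R_1)\xrightarrow{\ \cdot\sigma\ }
\Kos(T+Z',U+U';R_1\sigma)\big).
\end{equation}
Right multiplication by $Z$ on $R_1\sigma$ is left multiplication by $T$, which
is invertible in $\sV$. In the quotient, therefore, $[wz],[zwz],[wzw]$ cancel
$[w],[zw],[w\theta]$: the matrix is triangular, with diagonal entries $T,T,1$.
Finally, the subspaces $\bF[U,T]\subset R_1$ and
$\bF[U,T]\sigma\subset R_1\sigma$ are direct summands in $\sV$, and are
preserved by $T$ and $U$. They are isomorphic to $\bF[T]\odot\bF[U]$ and
$\bF[Z]\odot\bF[U]$, respectively. Multiplication by $\sigma$ is an isomorphism
in $\sV$ between the two quotients. In setting (c) this is because
$\max(i,i+j)=i$ for $j<0$. Thus the cone in the statement is a termwise split
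subcomplex of \eqref{eq:sigma-cone} with contractible quotient. The argument
for $P_\tau$ is symmetric.
\end{proof}

\subsection{Bimodule resolutions}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Filter $N=\bigoplus eN$, where $e\in\{0,1\}^n$, by the number of nonzero
coordinates of $e$. This induces a finite split filtration of $P(N)$. Passing
to the associated graded deletes the operators $f_s$ and $f_t$ in each factor.
We may therefore assume that $N=eN$.

The rings $R_{e_1},\dots,R_{e_n}$ have commuting actions on $N$ in $\sH$. Hence
\[
\Phi\colon\sV[R_{e_1}]\times\cdots\times\sV[R_{e_n}]\to\sH,\qquad
\Phi(V_1,\dots,V_n)=(V_1\odot\cdots\odot V_n)\otimes N
\]
is a functor. It is additive in each variable, so it preserves homotopy
equivalences of chain complexes. The complex $P(N)$ is the value of $\Phi$ when
the $i$-th argument is $P_0\oplus P_\sigma\oplus P_\tau$ for $e_i=0$, and $P_1$
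for $e_i=1$. Replace these arguments by the models in
Lemma~\ref{lem:one-factor}, and expand the direct sums.

The summand with no argument $P_\sigma$ or $P_\tau$ is a Koszul complex as in
Lemma~\ref{lem:polynomial}, so $\iota$ is a homotopy equivalence from $N$ to
this summand. A summand with $k\ge1$ such arguments is the total complex of a
commutative $k$-dimensional cube of Koszul complexes.
Lemma~\ref{lem:polynomial} applies at each vertex: by restricting $\epsilon$
along $\bF[T]\to\bF[Z]$ we see that $f_z$ is $\bF[T]$-admissible, and similarly
$f_w$ is $\bF[S]$-admissible. The edges of the cube commute with the maps
$\iota$, so they are homotopy equivalences. The total complex is therefore
contractible.
\end{proof}

\begin{cor}\label{cor:split}
Multiplication $P^\flat\to\cL$ is a homotopy equivalence of chain complexes of
$\bE$-bimodules in $\sV$.
\end{cor}
\begin{proof}
Apply Proposition~\ref{prop:key} with $\cB=\bF$, $N=\cL e$ and
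$\delta=\sum g\otimes X_g$. Here $\d=0$, so equalities in $\sH$ are equalities
in $\sV$. Multiplication is a left inverse of $\iota$.
\end{proof}

For the rest of this section we ignore topologies. The \emph{weight} $\wt$ of a
monomial of $\cL$ is its $U$-adic filtration level. The weight of a monomial
$b\in\cD$, and of $[b]$, is the number of letters $\theta$ in $b$. The
differential of $P^!$ does not decrease weight. We write $\gr$ for the
associated graded with respect to weight.

\begin{lem}\label{lem:big-resolution}
The maps $P^!\to\cL$ and $\gr P^!\to\gr\cL$ are quasi-isomorphisms.
\end{lem}
\begin{proof}
By the K\"unneth theorem we may assume $n=1$. Consider $P^!/P^\flat$. In
idempotent $0$, the generators without $\theta$ cancel those with $\theta$,
through the term $\xi\mapsto\xi\mu_1$. In idempotent $1$, the generators
$[\varphi_+b]$ cancel the generators $[b]$, where $b$ begins with $\varphi_-$.
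The first claim thus follows from Corollary~\ref{cor:split} in setting (d).

Let $A=\cK/(U)$, so that $\gr\cK=A[U]$. The term $\xi\mu_1$ disappears from
$\gr P^!$. Hence $\gr P^!$ is the tensor product of the two-term bimodule
resolution of $\bF[U]$ with $A\otimes C'\otimes A$, where $C'$ is spanned by the
$[b]$ of weight $0$. Filter the right factor of $A\otimes C'\otimes A$ by its
left idempotent, as in the proof of Proposition~\ref{prop:key}. It suffices to
show that the analogs of $P_0$ and $P_1$ resolve $i_0Ai_0$ and $i_1Ai_1$, and
that the analogs of $P_\sigma$ and $P_\tau$ are contractible.

The analog of $P_0$ is the Koszul bimodule complex of
$\bF\langle W,Z\rangle/(WZ,ZW)$. It is a resolution because quadratic monomial
algebras are Koszul \cite[Chapter~2]{PP}. In the analog of $P_1$, the
generators $[1]$ and $[\varphi_+]$ span a resolution of $\bF[T,T^{-1}]$, and
the others cancel as above. In the analog of $P_\sigma$, the generators $[s]$,
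$[zs]$, $[bz]$ cancel $[1]$, $[z]$, $[b]$, where $b$ ranges over the words
ending in $w$. Here the diagonal entries are $\sigma$, $\sigma$ and $T$, and
the only other entry is $[wz]\mapsto W'[z]$. The case of $P_\tau$ is symmetric.
\end{proof}

\subsection{Dualizing bimodules}\label{sec:cobar}

Let $\Omega$ be the algebra freely generated over $\bE$ by symbols $x_b$ of
degree $|b|-1$, for monomials $b\in\cD$ with $|b|\ge1$. The symbol $x_b$ has the
idempotents and weight of $[b]$. We define the cobar differential by
\[
\sum b\otimes dx_b=\sum\mu_0e\otimes e+\sum\mu_1(b)\otimes x_b
+\sum bb'\otimes x_{b'}x_b.
\]
Let $\cU$ be freely generated over $\bE$ by the spaces
$\overline{\cL}^{\otimes j}$, $j\ge1$, placed in degree $j-1$. We write its
generators as $\langle a_j|\cdots|a_1\rangle$, where the $a_i$ are composable
monomials which are not idempotents. Such a generator has weight
$\sum\wt(a_i)$. We set
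\[
d\langle a_j|\cdots|a_1\rangle=\sum_{i=1}^{j-1}
\Big(\langle a_j|\cdots|a_{i+1}\rangle\langle a_i|\cdots|a_1\rangle
+\langle a_j|\cdots|a_{i+1}a_i|\cdots|a_1\rangle\Big).
\]
Here $\langle e\rangle=e$, and longer symbols which contain an idempotent are
zero. A type-$A$ module is a differential $\cU$-module, with
$\langle a_j|\cdots|a_1\rangle$ acting by $m_{j+1}(a_j,\dots,a_1,-)$.

Define $\kappa\colon C_j\to\overline{\cL}^{\otimes j}$ by
\[
\kappa(\xi)=\sum_{g_1,\dots,g_j}\xi(g_1\cdots g_j)\,
X_{g_j}\otimes\cdots\otimes X_{g_1}.
\]
This map preserves weight. It is injective, because $\cD$ is generated in
length one and the $X_g$ are linearly independent in $\overline{\cL}$. Applying
\eqref{eq:cotrace} to each adjacent pair $g_i,g_{i+1}$ shows that
$x_b\mapsto\langle\kappa[b]\rangle$ commutes with $d$. We use it to regard
$\Omega$ as a $dg$-subalgebra of $\cU$. Then $\cU$ is obtained from $\Omega$ by
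freely adjoining generators, which we take to be homogeneous in degree and
weight. Let $p\colon\cU\to\cL$ be the $dg$-algebra map with
$p\langle a\rangle=a$.

If $\Gamma$ is a $dg$-algebra freely generated by a graded bimodule $V$, the
kernel of multiplication $\Gamma\otimes\Gamma\to\Gamma$ is a free bimodule on
the elements $v\otimes1+1\otimes v$. Let
\[
Q(\Gamma)=\Gamma\otimes(\bE\oplus V[1])\otimes\Gamma
\]
be the cone of the inclusion of this kernel. We have
$Q(\Omega)=\Omega\otimes C\otimes\Omega$, with
\[
d\xi=\sum_bx_b\,\xi(-\,b)+\xi\mu_1+\sum_b\xi(b\,-)\,x_b .
\]
Applying $p$ on both sides turns $Q(\Omega)$ into $P^!$ or $P^\flat$, and
$Q(\cU)$ into the normalized bar resolution $\Br(\cL)$. In particular, $\kappa$
extends to a chain map $P^!\to\Br(\cL)$.

\begin{lem}\label{lem:cofibrant}
The maps $p$ from $\Omega^\flat$, $\Omega^!$ and $\cU$ to $\cL$ are
quasi-isomorphisms. So are the maps from $\gr\Omega^!$ and $\gr\cU$ to
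$\gr\cL$.
\end{lem}
\begin{proof}
Let $\Gamma\to A$ be one of the five maps. In each case $H_0(\Gamma)=A$. For
$\cU$ and $\gr\cU$ this is clear, and for $\Omega$ it is
Lemma~\ref{lem:presentation}. For $\gr\Omega^!$ the proof of that lemma
applies, with $WZ=ZW=0$. The complex
$P=A\otimes_\Gamma Q(\Gamma)\otimes_\Gamma A$ resolves $A$, by
Corollary~\ref{cor:split}, Lemma~\ref{lem:big-resolution}, or exactness of the
bar resolution.

Multiplication $\Gamma\otimes\Gamma\to\Gamma$ splits as a map of left modules,
so $A\otimes_\Gamma Q(\Gamma)\to A$ is a quasi-isomorphism. Filter
$A\otimes_\Gamma Q(\Gamma)$ by the degree in $\bE\oplus V[1]$. We obtain a first
quadrant spectral sequence with $E^1=P\otimes_AH_*(\Gamma)$. Since $P$ is a
resolution of $A$ by projective right modules, $E^2$ is $H_*(\Gamma)$,
concentrated in one column. Hence $H_*(\Gamma)=A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bimodules}]
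We construct a $dg$-algebra retraction $r\colon\cU\to\Omega$ with $pr=p$, by
induction on the degree of the adjoined generators $v$. In degree $0$, let
$r(v)$ be any lift of $p(v)$. In positive degree, $r(dv)$ is a cycle killed by
$p$. By Lemma~\ref{lem:cofibrant}, we may choose $r(v)$ with $dr(v)=r(dv)$.

For $j\ge1$ and monomials $b_i$ of positive length, define
\[
m_{j|1|k}(a_j,\dots,a_1,1,b_1,\dots,b_k)=
\text{the coefficient of $x_{b_k}\cdots x_{b_1}$ in
$r\langle a_j|\cdots|a_1\rangle$}.
\]
Set $m_{0|1|k}=0$ on such $b_i$, and extend strictly unitally. The bimodule
relations are the coefficients of
$dr\langle a_j|\cdots|a_1\rangle=rd\langle a_j|\cdots|a_1\rangle$. The left side
supplies the terms containing the operations $\mu_0,\mu_1,\mu_2$ of $\cD$, and
the right side supplies the rest.

On inputs $a_j,\dots,a_1$, the bimodule $[\cTr]\boxtimes[\cCo]$ has output
$pr\langle a_j|\cdots|a_1\rangle$. This is $a_1$ if $j=1$ and zero otherwise.
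On inputs $b_1,\dots,b_k$, the output of $[\cCo]\boxtimes[\cTr]$ is the
coefficient of $x_{b_k}\cdots x_{b_1}$ in
\[
\sum g_1\cdots g_j\otimes r\langle X_{g_j}|\cdots|X_{g_1}\rangle
=\sum b\otimes r(x_b)=\sum b\otimes x_b.
\]
Only one value of $j$ contributes, by degree. The coefficient is $b_1$ if $k=1$
and zero otherwise.
\end{proof}

\section{Module categories}

\subsection{The cotrace functor}

For a type-$A$ module $M$, the module
$F(M)={}^{\cL^\flat}[\cCo]^{\cL}\boxtimes M$ has underlying space $M$ and
operators
\begin{equation}\label{eq:F}
f_b=m_{|b|+1}(\kappa[b],-).
\end{equation}
There are finitely many of these, so no boundedness is needed. The same formula
applies to morphisms, and makes $F$ a $dg$-functor. The module $F(M)$ is always
admissible: we take $\epsilon$ to be the restriction of $m_2$, and the
homotopies needed for \eqref{eq:admissible} are given by $m_3(X_g,-,-)$ and
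$m_3(-,X_g,-)$.

\begin{prop}\label{prop:faithful}
The functor $F$ is quasi-fully faithful.
\end{prop}
\begin{proof}
Both $P^\flat$ and $\Br(\cL)$ consist of free bimodules
$\cL\otimes V\otimes\cL$ with $V\in\sV$. Both augmented complexes are
contractible in $\sV$, by Corollary~\ref{cor:split} and by the usual
contraction of the bar complex. The standard comparison of free resolutions,
which builds maps and homotopies on the generators $V$ using these
contractions, therefore takes place in $\sV$. Thus
$\kappa\colon P^\flat\to\Br(\cL)$ is a homotopy equivalence of complexes of
bimodules in $\sV$.

Let $M$ and $N$ be type-$A$ modules. The maps $m_2$ make them modules in $\sH$
over the algebra $\cL\in\sV$, since $m_3$ is a homotopy for associativity. We
may identify $\Hom_{\sH}(V\otimes M,N)$ with the space of $\cL$-linear maps
$\cL\otimes V\otimes M\to N$ in $\sH$. It is then an additive contravariant
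functor of the free bimodule $\cL\otimes V\otimes\cL$.

Filter $\Mor(M,N)$ by the number of algebra inputs, and $\Mor(FM,FN)$ by
length. The map of $E_1$ pages is obtained by applying this functor to
$\kappa$. It therefore induces an isomorphism on $E_2$, and
Lemma~\ref{lem:comparison} applies.
\end{proof}

\begin{prop}\label{prop:unit}
There is a natural closed morphism $\eta\colon N\to FG(N)$ of type-$D$ modules
over $\cL^\flat$. It is a homotopy equivalence if $N$ is admissible.
\end{prop}
\begin{proof}
Put $\eta_b(y)=1\otimes[b]\otimes y$. For any linear endomorphism $\psi$ of
$\cL^\flat$ we have $\sum\psi(b)\otimes[b]=\sum b\otimes[b]\psi$. Apply this
when $\psi$ is right multiplication, $\mu_1$, or left multiplication. It shows
that the three terms of \eqref{eq:G} cancel the terms of $\d\eta$ which come
from $\sum g\otimes X_g$, from $\mu_1$ and from $\delta_N$, respectively. So
$\eta$ is closed. The same identity gives
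$FG(\phi)\circ\eta=\eta\circ\phi$.

Suppose $N$ is admissible, and let $Y\in\sH$. Filter $\Hom_{\sM}(Y,G(N))$ by
length in $C^\flat$. The $E_1$ page of this finite filtration is
$\Hom_{\sH}(Y,P(N))$. By Proposition~\ref{prop:key} and the Yoneda lemma, the
length zero part $\iota\colon N\to G(N)$ of $\eta$ is an isomorphism in $\sH$.
For any type-$D$ module $N'$, the map $\Mor(N',N)\to\Mor(N',FG(N))$ is then an
isomorphism on the $E_1$ page of the length filtration. A second application of
the Yoneda lemma completes the proof.
\end{proof}

\subsection{Modules over $\cL^!$}

A \emph{formal} type-$D$ module over $\cL^!$ is an arbitrary infinite sum
$\delta=\sum b\otimes f_b$, with each $f_b$ in $\sM$, which satisfies
\eqref{eq:structure}. Let $\widehat{\cX}(M,N)$ be the complex of arbitrary
infinite sums $\sum b\otimes\phi_b$ between two formal modules.

\begin{lem}\label{lem:truncation}
The map $\pi\colon\widehat{\cX}(M,N)\to\Mor(\pi M,\pi N)$ is a
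quasi-isomorphism.
\end{lem}
\begin{proof}
The space $H=\bigoplus_{e,e'}\Hom_{\sH}(eM,e'N)$ is a bimodule over the abstract
algebra $\cL$. On the $E_1$ page of the length filtration, $\pi$ is the
restriction
\[
\Hom_{\cL\text{-}\cL}(P^!,H)\to\Hom_{\cL\text{-}\cL}(P^\flat,H).
\]
Since $P^\flat\subset P^!$ are projective resolutions of $\cL$,
Lemma~\ref{lem:comparison} applies.
\end{proof}

The actual morphism complex of two type-$D$ modules over $\cL^!$ is not
complete with respect to length, so this argument does not apply to it. The
next proposition is what allows us to dispense with boundedness. Below, $\psi$
ranges over the $\bE$-bimodule endomorphisms of $\cL^!$ which shift length by a
constant.

\begin{prop}\label{prop:completion}
Let $M$ and $N$ be formal modules, and let $\cX\subset\widehat{\cX}(M,N)$ be a
subcomplex which contains all finite sums. Suppose that, for every $\psi$, the
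subspace $\cX$ is preserved by $\psi\otimes\id$ and by composition with
$(\psi\otimes\id)\delta_N$. Then $\cX\to\widehat{\cX}(M,N)$ is a
quasi-isomorphism.
\end{prop}
\begin{proof}
Put $Y=\widehat{\cX}(M,N)/\cX$. The element
\[
c=\mu_1(\theta)+\mu_0=wz+zw+\varphi_+\varphi_-+\varphi_-\varphi_+
\]
is a central cycle in $\cK^!$. Write $c_i$, $\theta_i$ and $\mu_{0,i}$ for the
copies of $c$, $\theta$ and $\mu_0$ in the $i$-th factor of $\cL^!$.

We first show that each $c_i$ is null-homotopic on $Y$. Let $D_i$ multiply a
monomial by the total number of letters $z$, $\varphi_+$ and $\theta$ in its
$i$-th factor. The relations and the differential of $\cK^!$ are homogeneous
for this count. Thus $D_i$ is a derivation which commutes with $\mu_1$, and
$D_i(\mu_0)=\mu_{0,i}$. Applying $D_i$ to \eqref{eq:structure} gives
$\d(D_i\delta_N)=\mu_{0,i}\otimes\id$. Since $\theta_i$ is central,
\[
c_i\otimes\id_N=\d(\theta_i\otimes\id_N+D_i\delta_N).
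\]
Composition with this primitive preserves $\cX$, and gives the null-homotopy.

Next, multiplication by $c$ is a bijection from length $j$ to length $j+2$ in
$\cK^!$, for $j\ge4$. By the K\"unneth theorem,
$\Kos(c_1,\dots,c_n;\cL^!)$, with only its Koszul differential, has finite
dimensional homology. It therefore has a homotopy, whose entries are maps
$\psi$, from the identity to a map which vanishes in large length. The latter
map sends arbitrary sums to finite sums. Hence the Koszul differential on
$\Kos(c_1,\dots,c_n;Y)$ is exact. Since there are finitely many Koszul degrees,
the total complex is acyclic.

Let $Y_k$ be the total complex of $\Kos(c_1,\dots,c_k;Y)$, so that $Y_k$ is the
cone of $c_k$ on $Y_{k-1}$. Each $c_i$ vanishes on $H(Y_0)$. By the exact
triangles of these cones, it is nilpotent on every $H(Y_k)$. If $H(Y_k)=0$,
then $c_k$ is also invertible on $H(Y_{k-1})$, so $H(Y_{k-1})=0$. Starting from
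$H(Y_n)=0$, we conclude that $H(Y)=0$.
\end{proof}

\subsection{Equivalences of categories}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:faithful} and~\ref{prop:unit}, $F$ is an equivalence
onto the admissible modules, with inverse $G$. Since admissibility is invariant
under homotopy equivalence, it characterizes the essential image.

Let $M$ and $N$ be type-$D$ modules over $\cL^!$. Each $\psi$ is a morphism in
$\sV$, so $\cX=\Mor(M,N)$ satisfies the hypotheses of
Proposition~\ref{prop:completion}. Together with Lemma~\ref{lem:truncation},
this shows that $\pi$ is quasi-fully faithful.

Finally, let $N$ be an admissible module over $\cL^\flat$. Since $G(N)$ is
strict, $N'={}^{\cL^!}[\cCo]^{\cL}\boxtimes G(N)$ is a well-defined linear,
admissible module over $\cL^!$. We have $\pi(N')=FG(N)\simeq N$.
\end{proof}

\begin{cor}
In each setting, every type-$A$ module is homotopy equivalent to a strict one,
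and every admissible type-$D$ module is homotopy equivalent to a linear one.
\end{cor}

\subsection{Regularly $U$-adic modules}\label{sec:regular}

We now work in setting (f), with $\cB=\cK^{\otimes m}$, and identify modules
with their completions. We first restate the conditions of \cite{ZemKoszul}.

Let $\beta$ be a monomial of $\cB$. A \emph{coefficient operator} of a type-$A$
module is the coefficient of $\beta$ in $m_{j+1}(a_j,\dots,a_1,-)$, for
monomials $a_i$. It has \emph{weight} $\sum\wt(a_i)-\wt(\beta)$ and
\emph{excess} $\max(j-1,0)$. A coefficient operator of a type-$D$ module is the
coefficient of $\beta$ in some $f_b$. It has weight $\wt(b)-\wt(\beta)$ and
excess $\max(|b|-1,0)$. Weight and excess add under composition.

A module is \emph{regularly $U$-adic} if there is a constant $\ell\ge0$ such
that each composite $v$ of coefficient operators sends $M_{\ge i}$ to
$M_{\ge i+\wt(v)-\ell}$. We call it \emph{filtered} if we can take $\ell=0$. It
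is \emph{bonsai} (for type-$A$) or \emph{cobonsai} (for type-$D$) if all
composites of large excess which involve neither $m_1$ nor $\d$ vanish. (For
$DD$-bimodules, \cite{ZemKoszul} also allows factors of $\d$. Our argument
applies with either convention.) Strict modules are bonsai, and linear modules
are cobonsai.

Morphisms in ${}^{\cL^!}\MOD^{\cB}_{(U)}$ are those of setting (f). Morphisms
in ${}_{\cL}\MOD^{\cB}_{(U)}$ are families whose components are
\emph{commensurate}, that is, weakly filtered with a common constant. In the
categories with subscript $\frb$, morphisms have only finitely many nonzero
components.

\begin{lem}\label{lem:refilter}
A regularly $U$-adic module becomes filtered after a bounded change of
filtration.
\end{lem}
\begin{proof}
Let $M'_{\ge i}$ be the set of $y\in M_{\ge i}$ such that
$v(y)\in M_{\ge i+\wt(v)}$ for all composites $v$. Then
$M_{\ge i+\ell}\subset M'_{\ge i}\subset M_{\ge i}$, and each coefficient
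operator $u$ sends $M'_{\ge i}$ to $M'_{\ge i+\wt(u)}$.
\end{proof}

Such a change does not affect morphism complexes, so we may assume that all
modules are filtered.

\begin{prop}\label{prop:regular-faithful}
The inclusion of each of the four categories in Theorem~\ref{thm:regular} into
the corresponding category of setting \textup{(f)} is quasi-fully faithful.
\end{prop}
\begin{proof}
The category ${}^{\cL^!}\MOD^{\cB}_{(U)}$ is a full subcategory. The structure
map of a cobonsai module is a finite sum, so Proposition~\ref{prop:completion}
applies to the complex of finite sums. This proves the claim for type-$D$
modules.

Let $M$ and $N$ be filtered type-$A$ modules, and let $\Mor'\subset\Mor(M,N)$ be
their morphism complex in one of the two type-$A$ categories.
Equation~\eqref{eq:F} defines formal modules over $\cL^!$, and a restriction map
$\Mor(M,N)\to\widehat{\cX}$ to their complex of formal morphisms. This map is a
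quasi-isomorphism, by Proposition~\ref{prop:faithful} and
Lemma~\ref{lem:truncation}. The image $\cX$ of $\Mor'$ consists of all
commensurate families $(\phi_b)$, or of all finite sums in the bonsai case.
Indeed, such a family extends by zero on a homogeneous complement of
$\kappa(C^!)$. Proposition~\ref{prop:completion} applies to $\cX$. It remains
to show that the kernel of $\Mor'\to\cX$ is acyclic.

Let $H=\bigoplus_{e,e'}\Hom_{\sM}(eM,e'N)$, filtered by the amount by which a
map raises filtration. This is a complete filtered differential
$\cU$-bimodule. Commensurate morphisms from $M$ to $N$ are the same as weakly
filtered bimodule maps $Q(\cU)\to H$. Those which restrict to zero are the maps
which factor through
\[
Q'=Q(\cU)/(\cU\otimes\kappa(C^!)\otimes\cU).
\]
This is a free bimodule on generators which are homogeneous in degree and
weight. Filter $\gr Q'$ by the degree of the generator. By
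Lemma~\ref{lem:cofibrant}, the $E^1$ page is $\Br(\gr\cL)/\kappa(\gr P^!)$,
which is acyclic by Lemma~\ref{lem:big-resolution}. Thus $\gr Q'$ is acyclic.

Let $\widehat{Q}'$ be the completion of $Q'$ with respect to weight, taken in
each degree. By successive approximation, each of its filtration levels is
acyclic. By induction on the degree of the generators $v$, we can therefore
choose $h(v)\in\widehat{Q}'$, of filtration level at least $\wt(v)$, with
$dh(v)=v+h(dv)$. This defines a filtered bimodule map
$h\colon Q'\to\widehat{Q}'$ of degree $1$ such that $dh+hd$ is the inclusion.
Each weakly filtered map $\phi\colon Q'\to H$ extends to $\widehat{Q}'$, and
$\phi\mapsto\phi h$ contracts the complex of such maps.

If $M$ and $N$ are bonsai, then the elements of $\cU$ of large degree act by
zero on $H$. Hence $\phi$ has finitely many nonzero components if and only if
it vanishes on all of $Q'$ in large degrees. This property is preserved by
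$\phi\mapsto\phi h$, so the kernel is acyclic in the bonsai case as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
If $N$ is a filtered type-$D$ module, then $X_g^k\otimes y\mapsto f_g^k(y)$ is
filtered, so $N$ is admissible. If we filter $C^\flat$ by weight, then
\eqref{eq:G} shows that $G\pi(N)$ is filtered. It is also strict. Thus the
horizontal functors are defined. All four functors are quasi-fully faithful, by
Theorem~\ref{thm:main} and Proposition~\ref{prop:regular-faithful}.

It now suffices to show that the composite from the top left to the bottom
right is essentially surjective. Let $M$ be a filtered type-$A$ module. Since
$\kappa$ preserves weight, $F(M)$ is filtered, so $M'=GF(M)$ is filtered and
strict. The module $N'={}^{\cL^!}[\cCo]^{\cL}\boxtimes M'$ is filtered and
linear, so it lies in the top left category. In setting (f) we have
$G\pi(N')=GF(M')\simeq M'\simeq M$. By
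Proposition~\ref{prop:regular-faithful}, the same holds in
${}_{\cL}\MOD^{\cB}_{(U)}$.
\end{proof}

\subsection{Type-$A$ modules over the dual algebra}\label{sec:opposite}

Let $\Omega=\Omega^!$, filtered by weight. Given a strictly unital right
$A_\infty$-module $Y$ over $\cL^!$, consider the sum
\begin{equation}\label{eq:convergent}
\delta^1(y)=\sum m_{k+1}(y,b_1,\dots,b_k)\otimes x_{b_k}\cdots x_{b_1}
\end{equation}
over all sequences of monomials of positive length. The $A_\infty$-relations
for $Y$, including the curvature terms, are the coefficients of the type-$D$
structure equation for $\delta^1$ over $\Omega$.

\begin{define}
A discrete module $Y$ is \emph{convergent} if \eqref{eq:convergent} is finite
for each $y$. A \emph{convergent regularly $U$-adic} module is a space $Y$ as in
setting (f) for which \eqref{eq:convergent} converges in the completion of
$Y\otimes\Omega$, and the iterates of $\delta^1$ are commensurate. For a
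morphism we require the analogous sum to be finite, respectively convergent and
weakly filtered.
\end{define}

Convergent modules are thus right type-$D$ modules over $\Omega$, and
$-\boxtimes[\cCo]$ is the functor $p_*$ induced by $p\colon\Omega\to\cL$. As in
\cite{ZemKoszul}, a right type-$D$ module over $\cL$ is regularly $U$-adic if
the iterates of its structure map are commensurate.

\begin{proof}[Proof of Theorem~\ref{thm:opposite}]
Let $J\subset\Omega$ be the kernel of $p$. The map $p$ has a linear section
which preserves weight. It follows that $p_*$ is surjective on morphisms from
$Y$ to $Y'$, with kernel $\Hom(Y,Y'\otimes J)$. It also follows, by
Lemma~\ref{lem:cofibrant}, that $J$ and $\gr J$ are acyclic.

Consider the discrete case, and put $\widetilde{Y}=Y\otimes\Omega$. The map
\[
\widetilde{Y}\otimes C^!\otimes\Omega=\widetilde{Y}\otimes_\Omega Q(\Omega)
\to\widetilde{Y}
\]
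is a homotopy equivalence of differential right $\Omega$-modules. Indeed, its
cone is the total complex of a short exact sequence which splits when we forget
differentials. The source has an increasing split filtration by length. Each
subquotient $(\widetilde{Y}\otimes C^!_j)\otimes\Omega$ is induced from a
complex of $\bE$-modules. Therefore $\widetilde{Y}\otimes_\Omega-$ preserves
acyclic modules, and by Lemma~\ref{lem:comparison} so does
$\Hom_\Omega(\widetilde{Y},-)$. The same holds for $Y'$, so
$\Hom(Y,Y'\otimes J)=\Hom_\Omega(\widetilde{Y},\widetilde{Y}'\otimes_\Omega J)$
is acyclic.

In the regularly $U$-adic case, the proof of Lemma~\ref{lem:refilter} lets us
assume that $Y$ and $Y'$ are filtered. Then $\Hom(Y,Y'\otimes J)$ is the union
of its filtration levels, which are complete. Its graded pieces are the
complexes of homogeneous maps $\gr Y\to\gr Y'\otimes\gr J$. These are acyclic,
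by the preceding argument for weight-graded modules over $\gr\Omega$. Thus
$p_*$ is quasi-fully faithful in both cases.

Now let $N$ be a right type-$D$ module over $\cL$, which in the second case we
take to be filtered. The subspace $N\otimes\cL\otimes C^\flat\otimes\Omega$ of
$(N\otimes\cL)\otimes_\Omega Q(\Omega)$ is a differential submodule. It defines
a type-$D$ structure over $\Omega$ on $Y=N\otimes\cL\otimes C^\flat$, which is
filtered if $N$ is. The differential right $\cL$-module associated to $p_*Y$ is
$N\otimes P^\flat$, with differential twisted by $\delta^1_N$.

By Corollary~\ref{cor:split}, the augmented complex $P^\flat\to\cL$ is
contractible in $\sV$. Its terms are free right modules, so it has a right
$\cL$-linear contraction $h$. On the cone of $N\otimes P^\flat\to N\otimes\cL$,
the boundary of $\id\otimes h$ is the identity plus a map which raises
homological degree, and is therefore nilpotent. This boundary is thus
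invertible, so the cone is contractible and $p_*Y\simeq N$.
\end{proof}

\section{Examples}

In this section $n=1$ and $\cB=\bF$.

\subsection{Boundedness and admissibility}

\begin{example}
The rank one module with $\delta=wzw\otimes\id$ is regularly $U$-adic. It is
not cobonsai, since the $k$-th power of its coefficient operator is nonzero and
has excess $2k$. It is therefore covered by Theorem~\ref{thm:regular} but not
by Equation~\eqref{eq:zemke}.
\end{example}

\begin{example}
The rank one module with $\delta=(\varphi_++\varphi_-+\theta)\otimes\id$ has
$\d=0$ and $f_\theta=\id$. Equation~\eqref{eq:admissible} would force
$\epsilon(U^k\otimes y)=y$ for all $k$. Hence the module is not admissible in
settings (f), (u) and (c), and admissibility cannot be omitted from
Theorem~\ref{thm:main} in those settings.
\end{example}

\begin{example}
Proposition~\ref{prop:completion} is not a general feature of Koszul duality.
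The Koszul dual of $\bF[W,Z]/(WZ)$ is $\bF\langle w,z\rangle/(w^2,z^2)$, with
zero differential. Over this algebra, the cone of $1+wz+zw$ is not
contractible, because $1+wz+zw$ is neither a unit nor a zero divisor. It does
become contractible after completing with respect to length.
\end{example}

\subsection{Minimality of $\cK^\flat$}

\begin{prop}\label{prop:minimal}
Let $J\subset\cK^!$ be an ideal of finite codimension which is preserved by
$\mu_1$ and is homogeneous with respect to length, and let $A=\cK^!/J$. If the
cotrace functor ${}_{\cK}\MOD\to{}^{A}\MOD$ is an equivalence in setting
\textup{(d)}, then $\dim A\ge28$.
\end{prop}
\begin{proof}
For $k=0,1$, let $M_k$ be the rank one module in idempotent $k$ on which each
monomial of $R_k$ acts by $1$. The morphism complex from the cotrace of $M_0$ to
that of $M_1$ is $i_0Ai_1$, with differential
\[
b\mapsto(w+z+\theta)b+b(\varphi_++\varphi_-+\theta)=0.
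\]
Comparing with $\cK^\flat$, we get $\dim i_0Ai_1=8$. Hence $J$ annihilates $s$
and $t$. So $i_kJi_k$ is contained in the span $J_k$ of the monomials of
$i_k\cK^!i_k$ with at least two letters other than $\theta$. Each $J_k$ has
codimension $6$ in $i_k\cK^!i_k$.

Next, consider the rank one module in idempotent $0$ on which $W$ and $Z$ act
by zero. Its cotraces over $\cK^!$ and $A$ have endomorphism complexes
$i_0\cK^!i_0$ and $i_0Ai_0$. Both compute the endomorphisms of the module, so
$i_0Ji_0$ is acyclic. The homology of $J_0$ has basis $wz,zw,wzw,zwz$.
Therefore $\dim(J_0/i_0Ji_0)\ge4$ and $\dim i_0Ai_0\ge10$.

Suppose that $J$ contains a nonzero combination of $\varphi_+\varphi_-$ and
$\varphi_-\varphi_+$. For $\delta=\varphi_+\otimes f_++\varphi_-\otimes f_-$,
the structure equation over $A$ then follows from just one of the equations
$f_+f_-=\id$, $f_-f_+=\id$ or $f_+f_-=f_-f_+$. Each of these has a solution with
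$f_+$ not invertible, given by shift operators or by zero. On the other hand,
$f_+$ is invertible on the homology of any module in the essential image of the
cotrace. This is a contradiction, so $i_1Ai_1$ has dimensions $1,3,4$ in lengths
$0,1,2$.

Finally, $i_1Ai_1$ is the endomorphism complex of the cotrace of $M_1$, and its
differential raises length by one. The cotrace functor respects this grading,
so the Euler characteristic is the same as for $\cK^\flat$, namely $1-3+4-2=0$.
The part of even length has dimension at least $5$, so $\dim i_1Ai_1\ge10$. In
total, $\dim A\ge8+10+10=28$.
\end{proof}

\end{document}
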